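\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Flat connections on cyclic covers and the instanton obstruction to embeddings of homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taniguchi obstructed embeddings of a homology $3$-sphere $Y$ into a homology $S^3\times S^1$ by comparing a filtered instanton class of $Y$ with flat connections on finite cyclic covers. He assumed that all flat connections on $Y$ are non-degenerate. We prove the obstruction for every $Y$ and every negative definite $4$-manifold, using the infinite cyclic cover. This change of cover is unavoidable: the statement with finite covers is false for the splice of the trefoil and $5_2$, although its Chern--Simons functional is Morse--Bott. We also give conditions, with sharp bounds on the degree, under which finite covers suffice, and an obstruction from $SL_2$-representations of finite covers over finite fields which needs no such condition.
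\end{abstract}

\tableofcontents

\section{Introduction}

Taubes \cite{T87} used instantons on manifolds with periodic ends to relate the smooth topology of a $4$-manifold to the $SU(2)$-representations of its fundamental group. Taniguchi \cite{Ta18} combined this method with the Chern--Simons filtration of Fintushel and Stern \cite{FS92}. Suppose that a homology sphere $Y$ generates the third homology of a homology $S^3\times S^1$, say $X$. He showed that a class $[\theta^r]$ in the filtered instanton cohomology of $Y$ vanishes for $r$ in a range determined by flat connections on finite cyclic covers of $X$. The flat connections on $Y$ are assumed non-degenerate, and $r$ is at most $1$.

Daemi \cite{Da20} and Nozaki--Sato--Taniguchi \cite{NST24} later turned the filtration into homology cobordism invariants $\Gamma_Y(k)$ and $r_s(Y)$. They showed that if such an invariant takes the same finite positive value on both ends of a negative definite cobordism, then the cobordism carries an irreducible flat connection; see also \cite{MNT26}. The strongest embedding theorem we know is \cite[Theorem 1.11]{Ta22}. It asserts that $r_s(Y)$ is a Chern--Simons value of a finite cyclic cover of any negative definite $X$ containing $Y$ as a non-separating hypersurface, provided that a count $l^s_Y$ of perturbed critical points is finite. By \cite[Theorem 1.7]{Ta22}, this count is finite when the Chern--Simons functional is Morse--Bott.

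We settle whether the hypothesis on $Y$ can be removed. With the infinite cyclic cover it can, and so can the bound $r\le1$ (Theorem \ref{main}). With finite cyclic covers it cannot (Theorem \ref{counter}). Our counterexample is Morse--Bott, so it also shows that the two theorems just quoted from \cite{Ta22} cannot both hold as stated. We use neither of them. We then prove two results on finite covers. Theorem \ref{finite} allows degenerate flat connections and applies to all Seifert homology spheres. Theorem \ref{modp} produces representations over finite fields with no non-degeneracy hypothesis.

Several ideas come from earlier work. The use of cobordism maps in place of periodic ends follows \cite{Da20,NST24}. When $r_s(Y)$ is not an integer, Theorem \ref{main} can also be reached by applying their argument to longer and longer cobordisms. To treat all values, and to obtain closed covers, we control instantons on every intermediate copy of $Y$. The pigeonhole argument for closing up a flat connection is from \cite{Ta18}. The use of Frobenius to produce periodic points follows \cite{Fa03,BS05,OPS20}. The counterexample uses the three-dimensional analogue of Goldman's description of Dehn twists as rotations \cite{Go97}.

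Section \ref{sec:main} states the results and Section \ref{sec:pre} contains preliminaries. Section \ref{sec:cpt} studies instantons of small energy. Section \ref{sec:frob} treats finite fields and Section \ref{sec:ex} constructs the counterexample. The proofs are completed in Section \ref{sec:proof}.

\section{Main theorem}\label{sec:main}

All manifolds are smooth, and all connections are $SU(2)$-connections. Let $Y$ be an oriented integral homology $3$-sphere. We write $R(Y)$ for the space of flat connections modulo gauge equivalence, $\theta$ for the trivial connection, and $cs$ for the Chern--Simons functional, with the conventions of \cite{Ta18,NST24}. On gauge equivalence classes $cs$ takes values in $\R/\Z$. A real number is \emph{regular} if it is not congruent to a value of $cs$ on $R(Y)$. For $c\in\R$ put
\[
R_c=\{\alpha\in R(Y)\setminus\{\theta\}\mid cs(\alpha)\equiv c \bmod \Z\}.
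\]
This is a union of components of $R(Y)$, and it consists of irreducible connections.

For $s\in[-\infty,0]$, a regular $r>0$ and a commutative ring $\Lambda$, there is a class $[\theta^{[s,r]}]\in HF^1_{[s,r]}(Y;\Lambda)$, recalled in Subsection \ref{sub:floer}. Following \cite{NST24}, set
\[
r_s(Y;\Lambda)=\sup\{r\mid[\theta^{[s,r]}]=0\}\in(0,\infty],\qquad r_s(Y)=r_s(Y;\Q).
\]
The class $[\theta^r]$ of \cite{Ta18} is the case $s=-\infty$, $\Lambda=\Z$. If the Fr\o yshov invariant $h(Y)$ is negative, then every $r_s(Y)$ is finite \cite[Corollary 1.3]{NST24}.

Throughout, $X$ is a closed connected oriented $4$-manifold with $b^+(X)=0$ which contains $Y$ as a non-separating hypersurface. The class $[Y]$ determines an infinite cyclic cover $\widetilde X$ and $j$-fold cyclic covers $X_j$.

\begin{thm}\label{main}
Let $\Lambda$ be a commutative ring in which the order of the torsion subgroup of $H_1(X;\Z)$ is invertible. If $c=r_s(Y;\Lambda)$ is finite, then $\widetilde X$ carries a flat connection whose restriction to every lift of $Y$ is irreducible and has Chern--Simons invariant $c$ modulo $\Z$.
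\end{thm}

Suppose now that $X$ is a homology $S^3\times S^1$ and $[Y]=1\in H_3(X;\Z)$. For a flat connection $A$ on a cyclic cover, let $cs(A)\in\R/\Z$ be the invariant of its restriction to a lift of a hypersurface representing $1$. By Stokes' theorem this does not depend on the hypersurface or the lift. With $\inf\emptyset=\infty$, put
\begin{align*}
Q^l_X&=\inf\{|x| \mid x\equiv cs(A),\ A\text{ irreducible and flat on }X_j,\ 1\le j\le l\},\\
\widetilde Q_X&=\inf\{x>0 \mid x\equiv cs(A),\ A\text{ irreducible and flat on }\widetilde X\}.
\end{align*}
Let $l_Y=\#R(Y)$. Theorem 2.4 of \cite{Ta18} says that if all flat connections on $Y$ are non-degenerate, then $[\theta^r]=0$ for regular $r$ with $0<r\le\min\{Q_X^{2l_Y+3},1\}$. The following corollary contains that theorem.

\begin{cor}\label{cor}
Let $Y$ be any homology sphere embedded in a homology $S^3\times S^1$, $X$, with $[Y]=1$. Then $[\theta^r]=0$ whenever $r$ is regular or $\infty$ and $0<r\le\widetilde Q_X$. If $l_Y<\infty$, the same holds for $0<r\le Q_X^{l_Y-1}$.
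\end{cor}

The natural strengthening of \cite[Theorem 2.4]{Ta18} would drop non-degeneracy and use $\inf_lQ^l_X$. It is false.

\begin{thm}\label{counter}
Let $Y$ be the splice of the right-handed trefoil and the positive knot $5_2$. Let $X$ be the mapping torus of the Dehn twist along the splicing torus in the direction of the meridian of $5_2$. Then $X$ is a homology $S^3\times S^1$, the fiber $Y$ generates $H_3(X;\Z)$, and the following hold.
\begin{enumerate}
\item $r_{-\infty}(Y)\le\frac12$. Hence $[\theta^r]\ne0$ for every regular $r>\frac12$.
\item For every $j$, every homomorphism $\pi_1(X_j)\to SL_2(\C)$ is trivial on $\pi_1(Y)$. Hence $Q^l_X=\infty$ for every $l$.
\item The Chern--Simons functional of $Y$ is Morse--Bott, and $R(Y)\setminus\{\theta\}$ is a finite union of circles.
\end{enumerate}
\end{thm}

Finite covers do suffice under hypotheses which concern only part of one critical level. Each union $S$ of components of $R_c$ has a local Floer homology $HF_*(S)$. It is a finite-dimensional $\Z$-graded vector space over $\Q$, additive in $S$ (Definition \ref{local}).

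\begin{thm}\label{finite}
Suppose that $c=r_s(Y)$ is finite. Let $S$ be the union of those components of $R_c$ whose local Floer homology is non-zero in degree $1$. Then $S\neq\emptyset$. Assume one of the following.
\begin{enumerate}
\item $S$ is a finite set, and $n=\#S$.
\item $HF_*(S)$ vanishes in even degrees, and $n=\dim HF_*(S)$.
\end{enumerate}
Then for some $j\le n$ the cover $X_j$ carries a flat connection whose restriction to every lift of $Y$ lies in $S$.
\end{thm}

Condition (2) holds for Seifert homology spheres, because they have arbitrarily small perturbations whose irreducible critical points all have indices of one parity \cite{FS90,KK91,Sa02}. We do not claim that (1) or (2) is necessary. The bound $j\le n$ is attained for arbitrarily large $n$.

\begin{ex}\label{sharp}
Let $n$ be a power of $2$ and let $Y$ be the connected sum of $n$ copies of $-\Sigma(2,3,5)$. Let $X$ be the mapping torus of a rotation which permutes the summands cyclically. Then $c=r_{-\infty}(Y)=1/120$, and both conditions hold with this $n$. For $j<n$, no flat connection on $X_j$ has Chern--Simons invariant $c$.
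\end{ex}

In contrast with Theorem \ref{counter}(2), finite covers always suffice in large positive characteristic.

\begin{thm}\label{modp}
Suppose that $r_s(Y)$ or $r_s(-Y)$ is finite for some $s$, as happens when $h(Y)\ne0$. For all but finitely many primes $p$, there are $j\geq1$ and a homomorphism $\pi_1(X_j)\to SL_2(\overline{\F}_p)$ which is non-trivial on $\pi_1(Y)$. In particular $\pi_1(X)$ has a finite quotient which is not solvable.
\end{thm}

\section{Preliminaries}\label{sec:pre}

\subsection{Chains of flat connections}

Cutting $X$ along $Y$ gives a connected cobordism $W$ from $Y$ to $Y$ with $b^+(W)=0$.

\begin{defn}
Let $S\subset R(Y)$ be closed. An \emph{$S$-chain of length $n$} is a sequence $\alpha_0,\dots,\alpha_n\in S$ such that, for each $i\geq1$, some flat connection on $W$ restricts to $\alpha_{i-1}$ on the incoming end and to $\alpha_i$ on the outgoing end. The chain is \emph{closed} if $\alpha_0=\alpha_n$.
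\end{defn}

\begin{lem}\label{chains}
If there is a closed $S$-chain of length $j$, then $X_j$ carries a flat connection whose restriction to every lift of $Y$ lies in $S$. If there are $S$-chains of all lengths, the same is true of $\widetilde X$.
\end{lem}

\begin{proof}
Flat connections with isomorphic boundary restrictions can be glued, which gives the first claim. Since $R(W)$ is compact, the chains of length one form a closed subset of the compact space $S\times S$. A diagonal argument therefore turns chains of unbounded length into a chain indexed by $\Z$, and we glue again.
\end{proof}

Perform surgery on loops representing a basis of a free complement to the torsion of $H_1(W;\Z)$. The result $W'$ has $b^+=0$, and $H_1(W';\Z)$ is isomorphic to the torsion of $H_1(X;\Z)$. The group $\pi_1(W')$ is a quotient of $\pi_1(W)$, compatibly with the boundary inclusions. So a chain for $W'$ is a chain for $W$. When constructing chains, we may and do assume that $b_1(W)=0$.

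\subsection{Filtered instanton Floer (co)homology}\label{sub:floer}

We recall what we need from \cite[Sections 2 and 3]{NST24} and \cite[Section 2]{Da20}, which build on \cite{FS92,Do02,Fr02}. Fix a metric on $Y$ and a metric on $W$ with product collars. Let $W^*$ be $W$ with cylindrical ends attached.

For each $\epsilon>0$ one can choose a holonomy perturbation $cs_\pi$ of $cs$ and a perturbed ASD equation on $W^*$ with the following properties. The critical points are non-degenerate, and the low-dimensional moduli spaces used below are regular. Outside $W$ the equation is the gradient flow equation $(F_A+\pi(A))^+=0$ of $cs_\pi$. The difference $cs_\pi-cs$ and the perturbation terms of the equations are bounded pointwise by $\epsilon$. As $\epsilon\to0$, the irreducible critical points accumulate only at irreducible flat connections, and the critical values converge accordingly.

The Floer complex $(CF_*,\partial)$ is generated over $\Z$ by the irreducible critical points modulo gauge transformations of degree zero. It is $\Z$-graded by the Floer index and finitely generated in each degree. The lifts of one gauge equivalence class have pairs $(\ind,cs_\pi)$ differing by multiples of $(8,1)$.

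The differential lowers $cs_\pi$. For regular $s<r$ and small $\epsilon$, the generators with $s<cs_\pi<r$ span a subquotient complex $CF^{[s,r]}$. We allow $s=-\infty$, and a non-regular $s$ is replaced by a slightly smaller regular value. For $s\le 0<r$, counting trajectories from generators of index one to $\theta$ gives a cocycle $\theta^{[s,r]}$. The cohomology $HF^*_{[s,r]}(Y;\Lambda)$ and the class $[\theta^{[s,r]}]$ do not depend on the small perturbation.

These classes are compatible with restriction to smaller $r$, and they do not change while $r$ moves through regular values. Below the least positive critical value the cocycle is zero for small $\epsilon$; this also follows from Lemma \ref{confine}(1) with $S=\{\theta\}$. So a finite $r_s(Y;\Lambda)$ is a positive critical value. In degrees $0,1,2$ the complex $CF^{[-\infty,r]}$ equals $CF$ for large $r$. Hence $r_{-\infty}(Y;\Z)=\infty$ implies $[\theta^\infty]=0$.

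Counting solutions of index zero on $W^*$ gives a chain map $f:CF_*\to CF_*$. It raises $cs_\pi$ by at most a constant times $\epsilon$, so it acts on each $CF^{[s,r]}$ when $\epsilon$ is small. Counting the ends of the one-dimensional moduli spaces with outgoing limit $\theta$ gives an integral cochain $\nu$ with
\begin{equation}\label{invariant}
\theta^{[s,r]}\circ f=\pm|H_1(W;\Z)|\,\theta^{[s,r]}+\nu\circ\partial .
\end{equation}

\section{Compactness and gluing}\label{sec:cpt}

\subsection{Key lemma}

For $n\ge1$ and $T\ge1$, join $n$ copies of $W$ in a row by necks $Y\times[0,T]$ and attach two cylindrical ends. Call the result $W_{n,T}$, and put $W_{0,T}=Y\times\R$. Joining the copies cyclically by $n$ necks gives instead a closed manifold $X_{n,T}$, on which we use the trivial bundle. The perturbed equation on $W^*$ induces equations on all these manifolds. We also allow a further holonomy perturbation, supported in the copies of $W$ and bounded pointwise by $\epsilon$.

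A \emph{slice} of a solution is its restriction to some $Y\times\{t\}$ in a neck or an end. The \emph{drop} of a solution on $W_{n,T}$ with limits $a,b$ is $cs_\pi(a)-cs_\pi(b)$. A solution on $X_{n,T}$ has drop $0$.

Let $\B(Y)$ be the space of all connections modulo gauge equivalence, with the $L^2$ distance. Given a union $S$ of components of $R(Y)$, choose open neighborhoods $U$ of $S$ and $U'$ of $R(Y)\setminus S$ in $\B(Y)$ with disjoint closures. If $\theta\notin S$, choose $U$ to contain no reducible connection.

\begin{lem}\label{confine}
Given $N$, there is $\eta>0$ with the following property. Let $\epsilon\le\eta$, $n\le N$ and $T\ge1$. Let $A$ be a solution on $W_{n,T}$ or $X_{n,T}$ with drop at most $\eta$.
\begin{enumerate}
\item Every slice of $A$ lies in $U\cup U'$.
\item If $n\geq 1$, $T=1$ and every slice lies in $U$, then there is an $S$-chain of length $n$. In the case of $X_{n,1}$ there is a closed one.
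\end{enumerate}
\end{lem}

\begin{proof}
In a global trivialization, the drop is the sum of the decreases of $cs_\pi$ across the ends, the necks and the copies of $W$. Across a cylinder the decrease is a fixed positive multiple of $\|F_A+\pi(A)\|_{L^2}^2$. Across a copy of $W$, the Chern--Weil formula shows that it differs by at most $2\epsilon$ from a fixed positive multiple of $\|F_A\|^2_{L^2}-2\|F_A^+\|^2_{L^2}$. Also $|F_A^+|\le2\epsilon$.

Thus cylinders contribute non-negative terms, and each copy of $W$ contributes at least $-C\epsilon$. It follows that
\begin{equation}\label{energy}
\|F_A\|^2_{L^2(K)}\le C_N\,\eta
\end{equation}
whenever $K$ is a copy of $W$ or a piece of cylinder of length at most $2$. The constant $C_N$ does not depend on $T$.

Suppose that the lemma fails for a sequence $\eta_i\to0$. By \eqref{energy} and the pointwise bound on $F^+$, Uhlenbeck's theorem applies without bubbling \cite[Section 4.4]{DK90}. After gauge transformations, a subsequence converges on compact sets to a flat connection, weakly in $L^p_1$ for $p>4$ and hence in $C^0$.

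For (1), apply this to a cylinder of length $2$ centered at a slice outside $U\cup U'$. These slices then converge to a point of $R(Y)$, a contradiction. For (2), we may assume that the manifold is fixed. The limit is a flat connection on it whose slices lie in $\overline U\cap R(Y)=S$. This gives the required chain.
\end{proof}

\subsection{Local Floer homology}

Let $c$ be a critical value. Choose regular $r_1<c<r_2$ such that $c$ is the only critical value between them. For small $\epsilon$, the complex $CF^{[r_1,r_2]}$ has one generator for each perturbed critical point near $R_c$. The values of $cs_\pi$ on these generators are as close to $c$ as we wish.

Let $S$ be a union of components of $R_c$, and let $C(S)$ be spanned by the generators lying in $U$. By Lemma \ref{confine}(1) with $n=0$, no trajectory between generators passes between $U$ and $U'$. Hence
\[
CF^{[r_1,r_2]}=C(S)\oplus C(R_c\setminus S)
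\]
as complexes.

\begin{defn}\label{local}
Put $HF_*(S)=H_*(C(S)\otimes\Q)$. Let $f_S:C(S)\to C(S)$ be the diagonal block of $f$ in the above splitting. It is a chain map.
\end{defn}

The solutions on $Y\times\R$ which define continuation maps and their homotopies also satisfy \eqref{energy}, so they preserve the splitting. Thus $HF_*(S)$ does not depend on the small perturbation.

\begin{prop}\label{key}
Fix $S$ and $N\ge1$. For sufficiently small $\epsilon$ the following hold.
\begin{enumerate}
\item If there is no $S$-chain of length $N$, then $f_S^N$ is chain homotopic to zero over $\Z$.
\item If there is no closed $S$-chain of length $N$, then $\sum_i(-1)^i\tr\big(f_S^N\,|\,HF_i(S)\big)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a small $\eta$ as in Lemma \ref{confine}. Take $\epsilon\le\eta$ so that $|cs_\pi-c|<\eta/2$ on the generators of $C(S)$. Call a solution \emph{confined} if its drop is at most $\eta$ and all its slices lie in $U$.

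Necks and ends are connected. By Lemma \ref{confine}(1), a solution with drop at most $\eta$ is therefore confined as soon as one slice in each neck and each end lies in $U$. This has three consequences. First, being confined is an open and closed condition in each moduli space, also when $T$ varies. Second, every solution on $Y\times\R$ or $W^*$ between generators of $C(S)$ is confined. Third, gluing confined solutions between generators of $C(S)$ along long necks gives confined solutions.

Conversely, a sequence of confined solutions cannot bubble, by \eqref{energy}. Every critical point in a broken limit lies in $\overline U$, so $\theta$ does not occur. The drop of each piece has small absolute value, by the proof of Lemma \ref{confine}. So each piece is a confined solution between generators of $C(S)$.

The usual compactness and gluing theorems for irreducible non-degenerate limits \cite[Chapters 4 and 5]{Do02} therefore apply to the confined solutions on their own. For large $T$, gluing shows that the confined moduli spaces of index at most zero are regular. Confined solutions are irreducible, so a further small $T$-dependent perturbation, vanishing for large $T$, makes the parametrized moduli spaces below regular.

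(1) For generators $a,b$ of $C(S)$, let $\mathcal M(a,b)$ be the space of pairs $(T,[A])$ with $T\geq1$ and $A$ a confined solution on $W_{N,T}$ from $a$ to $b$. Its dimension is $\ind a-\ind b+1$. By Lemma \ref{confine}(2), it has no point with $T=1$. The zero-dimensional spaces are compact, and their counts define $H:C_*(S)\to C_{*+1}(S)$.

A one-dimensional space has two kinds of ends. At the first kind a trajectory breaks off at one of the two cylindrical ends; these contribute $\partial H+H\partial$. At the second kind $T\to\infty$ and the solution breaks into $N$ solutions of index zero on $W^*$; these contribute $f_S^N$. Hence $f_S^N=\pm(\partial H+H\partial)$.

(2) The manifold $X_{N,T}$ has $b_1=1$ and $b^+=0$, so its moduli space has dimension $-3(1-b_1+b^+)=0$. For a large $T_0$, the confined solutions with $T\in[1,T_0]$ form a compact oriented one-manifold. It has no point with $T=1$, so the signed count at $T_0$ is zero.

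For large $T_0$, the confined solutions are obtained by gluing cyclic sequences of $N$ index zero solutions on $W^*$, with limits $a_0,\dots,a_N=a_0$ in $C(S)$. We use the standard rule for gluing along a non-separating homology sphere, the one which expresses the Furuta--Ohta invariant as half a Lefschetz number (see \cite{An19}). Each cyclic sequence can be glued in two ways, corresponding to the stabilizer $\{\pm1\}$. Up to a common overall sign, both have sign $(-1)^{\ind a_0}$ times the product of the signs of the pieces. The count is therefore
\[
\pm2\sum_i(-1)^i\tr\big(f_S^N\,|\,C_i(S)\big),
\]
and the Hopf trace formula finishes the proof.
\end{proof}

\section{Periodic points over finite fields}\label{sec:frob}

Let $Z\to V\times V$ be a morphism of schemes. Write $Z^n=Z\times_V\dots\times_VZ$ for the scheme of chains of length $n$, and $v_0,\dots,v_n:Z^n\to V$ for its vertex maps. The next lemma is a version of the existence of skew-periodic solutions in \cite{OPS20}.

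\begin{lem}\label{skew}
Let $Z,V$ be of finite type over an algebraically closed field, and suppose that $Z^n\neq\emptyset$ for all $n$. Then there are $n\ge1$ and irreducible closed subvarieties $D\subset Z^n$ and $B\subset V$ such that $v_0$ and $v_n$ both map $D$ dominantly to $B$.
\end{lem}

\begin{proof}
We use induction on $\dim V$. Let $k$ be the number of irreducible components of $V$. Suppose first that for some component $D'$ of $Z^k$, each of the $k+1$ sets $\overline{v_i(D')}$ is a component of $V$. Two of them coincide, say for $i<i'$. Let $B$ be this component and let $D$ be the closure of the image of $D'$ in $Z^{i'-i}$.

Otherwise, for each component $D'$ choose $i$ such that $\overline{v_i(D')}$ is not a component of $V$. Let $V'$ be the union of these sets. Then $\dim V'<\dim V$, and every chain of length $k$ has a vertex in $V'$. In particular $V'\ne\emptyset$, so this case does not occur when $\dim V=0$.

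Let $Z'\to V'\times V'$ be the disjoint union, over $1\le n\le k+1$, of the schemes of chains of length $n$ with both ends in $V'$. Cutting long chains of $Z$ at their visits to $V'$ gives arbitrarily long chains of $Z'$. Each $(Z')^{n'}$ is a disjoint union of closed subschemes of the schemes $Z^n$, so the induction hypothesis gives the claim.
\end{proof}

We use Hrushovski's theorem in the form of \cite[Theorem 0.1]{Va18}. Let $D,B$ be irreducible schemes of finite type over $\overline{\F}_q$, with $B$ defined over $\F_q$, and let $v,v':D\to B$ be dominant. Then, for every sufficiently large power $\phi$ of the $q$-Frobenius, some $z\in D(\overline\F_q)$ satisfies $v'(z)=\phi(v(z))$.

\begin{prop}\label{frob}
Suppose that $\widetilde X$ carries a flat connection which is non-trivial on every lift of $Y$. For all but finitely many primes $p$, some $\pi_1(X_j)$ has a homomorphism to $SL_2(\overline{\F}_p)$ which is non-trivial on $\pi_1(Y)$.
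\end{prop}

\begin{proof}
Here $W$ is $X$ cut along $Y$, without surgery. An arc joining the base points of its ends gives two maps $\pi_1(Y)\to\pi_1(W)$. Let $V$ be the scheme over $\Z$ of homomorphisms $\pi_1(Y)\to SL_2$, with the trivial homomorphism removed. Let $Z$ be the scheme of homomorphisms $\pi_1(W)\to SL_2$ whose two restrictions lie in $V$.

By hypothesis $Z^n(\C)\ne\emptyset$, and hence $Z^n(\overline\Q)\ne\emptyset$, for all $n$. Lemma \ref{skew} gives $D\subset Z^n$ and $B\subset V$ defined over a number field. Their reductions at all but finitely many primes are geometrically irreducible, and $v_0,v_n$ remain dominant \cite[9.6.1, 9.7.7]{EGA}.

At such a prime, Hrushovski's theorem gives $z\in Z^n(\overline\F_p)$ with $v_n(z)=\phi(v_0(z))$. Here $\phi$ raises all matrix entries to a fixed power of $p$. Choose $d\ge1$ with $\phi^d(z)=z$. The chains $z,\phi(z),\dots,\phi^{d-1}(z)$ concatenate to a chain of length $j=nd$ whose first and last vertices are equal. By van Kampen's theorem it defines the required homomorphism.
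\end{proof}

\section{A Dehn twist without periodic points}\label{sec:ex}

Let $K_1$ be the right-handed trefoil, and let $K_2$ be the knot $5_2$ with all crossings positive. Write $E_i$ for their exteriors, $G_i=\pi_1(E_i)$, and $\mu_i,\lambda_i$ for meridians and preferred longitudes. In this section $Y=E_1\cup E_2$ is the splice, in which $\mu_1=\lambda_2$ and $\lambda_1=\mu_2$.

\subsection{A definite filling}

We obtain a filling as the complement of singular curves in a rational surface, in the spirit of \cite{GS19}.

\begin{lem}\label{filling}
The manifold $-Y$ bounds a $4$-manifold with intersection form $-E_8\oplus\langle-1\rangle^{2}$. Consequently $r_{-\infty}(Y)\le\frac12$.
\end{lem}

\begin{proof}
Take two cuspidal cubics in $\C P^2$ which meet transversely in nine smooth points. Blow up eight of these points, and one further general point on each cubic. The proper transforms have classes
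\[
3H-e_1-\dots-e_8-e_9,\qquad 3H-e_1-\dots-e_8-e_{10}.
\]
Each is a sphere of square zero with one singularity, the cone on $K_1$, and they meet transversely once. A regular neighborhood of their union is the plumbing of two copies of the $0$-trace of $K_1$. Its oriented boundary is the splice $Y_0$ of two copies of $K_1$.

This neighborhood has a unimodular form of type $(1,1)$. So its complement $N_0$, with $\partial N_0=-Y_0$, has a negative definite unimodular form of rank $9$. That form contains the orthogonal complement of $3H-e_1-\dots-e_8$ in $\langle H,e_1,\dots,e_8\rangle$, which is $-E_8$. Hence it is $-E_8\oplus\langle-1\rangle$.

Changing one positive crossing in the three-crossing twist region of $K_2$ gives $K_1$. This change is effected by $(-1)$-surgery on a crossing circle which has linking number zero with $K_2$. The circle is null-homologous in $E_2$, and the surgery preserves the meridian and the preferred longitude. Attaching the corresponding $2$-handle gives a cobordism with boundary $-Y\sqcup Y_0$ and form $\langle-1\rangle$. Its union with $N_0$ is the required filling.

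By \cite[Theorem 5]{Da20}, if a homology sphere $M$ bounds a form $\langle-1\rangle^k\oplus\mathcal L$, where $\mathcal L$ is negative definite with minimal norm $d\ge2$, then $\Gamma_M(1)\le d/4$. By \cite[Theorem 1.2]{NST24}, $r_{-\infty}(Y)=\Gamma_{-Y}(1)$. Here $d=2$.
\end{proof}

\subsection{Representations}

\begin{lem}\label{irred}
A non-trivial homomorphism $\rho:\pi_1(Y)\to SL_2(\C)$ is irreducible on both $G_1$ and $G_2$.
\end{lem}

\begin{proof}
If $\rho|_{G_i}$ is reducible, it kills the second derived subgroup of $G_i$, which contains $\lambda_i$. This is the meridian of the other knot, so $\rho$ kills the other knot group. It therefore kills $\mu_i$, and hence $G_i$.
\end{proof}

Fix such a $\rho$. We use the standard presentation and peripheral pair \cite{Ri84,HS04}
\[
G_2=\langle a,b\mid wa=bw\rangle,\qquad w=(ba^{-1})^2(b^{-1}a)^2,\qquad \lambda=\bar ww,
\]
where $a$ is a meridian and $\bar w=(ab^{-1})^2(a^{-1}b)^2$. By irreducibility we may conjugate so that
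\begin{equation}\label{normal}
\rho(a)=\begin{pmatrix}M&1\\0&M^{-1}\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}M&0\\2-y&M^{-1}\end{pmatrix},\qquad y\ne2.
\end{equation}
The matrix $\rho(\lambda)$ commutes with $\rho(a)$, so it is upper triangular. Let $L$ be its lower right entry, and put
\[
m=M^2,\qquad x=m+m^{-1},\qquad u=y(y-1).
\]

\begin{lem}\label{equations}
For a sign $\sigma=\pm1$ depending only on orientation conventions,
\begin{align}
u\,(y-x)&=1,\label{riley}\\
y\,(1+Lm^3)&=m\,(1+Lm),\label{long}\\
m\,L^{12\sigma}&=1.\label{fiber}
\end{align}
Moreover $m\ne-1$, and if $m\neq1$ then $1+Lm^3\ne0$.
\end{lem}

\begin{proof}
Put $\alpha=y-1$ and $\beta=y^2-y-1$. Multiplying matrices gives the entries
\begin{gather*}
w_{11}=\alpha^2+y^2(2-y)m,\qquad w_{12}=y(\alpha M^{-1}-\beta M),\\
w_{21}=(2-y)w_{12},\qquad \bar w_{21}=(2-y)\,y(\alpha M-\beta M^{-1}).
\end{gather*}
The relation $wa=bw$ is equivalent to $w_{11}=(M-M^{-1})w_{12}$, which is \eqref{riley}. It implies $y\beta=\alpha(yx-1)$, so
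\[
w_{21}=(2-y)\alpha M(1-ym),\qquad \bar w_{21}=(2-y)\alpha M^{-1}(1-ym^{-1}).
\]
From $\bar w=\lambda w^{-1}$ we get $\bar w_{21}=-Lw_{21}$. Since $(2-y)\alpha\ne0$, this is \eqref{long}.

The Seifert fiber $\mu_1^6\lambda_1$ is central in $G_1$, so its image is $\pm1$. In $\pi_1(Y)$ it equals $\lambda_2^6\mu_2$. Squaring an eigenvalue gives \eqref{fiber}.

If $m=-1$, then \eqref{riley} gives $y\ne-1$, and \eqref{long} gives $L=1$. This contradicts \eqref{fiber}. Finally, if $1+Lm^3=0$, then $1+Lm=0$ by \eqref{long}, so $m^2=1$.
\end{proof}

\begin{prop}\label{order}
The matrix $\rho(\mu_2)$ has infinite order.
\end{prop}

\begin{proof}
Suppose not. Then $m$ is a root of unity, and $m\neq1$ by \eqref{normal}. By \eqref{fiber}, $L$ is also a root of unity. So $y=m(1+Lm)/(1+Lm^3)$ lies in a cyclotomic field. This expression is unchanged when $m$ and $L$ are both inverted. Hence $x$ and $y$ lie in a totally real number field $F$.

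The number $x$ is an algebraic integer, and $y^3-(x+1)y^2+xy-1=0$ by \eqref{riley}. Thus $y$ is a unit, and
\[
\xi=\frac{x+2}{y^2}
\]
is an algebraic integer of $F$.

Consider any embedding $F\to\R$. Under it $-2<x<2$. Also $u>0$: otherwise $0<y<1$ and $-\frac14\le u<0$, so that $x=y-1/u>4$. By \eqref{riley},
\[
y^2-(x+2)=u+u^{-1}-2\ge0 .
\]
So all conjugates of $\xi$ lie in $(0,1]$. Their product is an integer, which forces $\xi=1$ and $u=1$.

It follows that $y=x+1$ and $x^2+x=1$, so $m$ is a primitive fifth root of unity. Now \eqref{long} gives $L=-m$. Then \eqref{fiber} reads $m^{13}=1$ or $m^{-11}=1$, a contradiction.
\end{proof}

\subsection{The Morse--Bott property}

\begin{prop}\label{bott}
Every non-trivial $\rho:\pi_1(Y)\to SU(2)$ has $\dim H^1(Y;\operatorname{ad}\rho)=1$, and its component in $R(Y)$ is a smooth circle.
\end{prop}

\begin{proof}
The matrices $\rho(\mu_i)$ are unitary and not central, so they have distinct eigenvalues. In particular $m\ne\pm1$.

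We first show that $y$ is an algebraic integer. Eliminating $y$ from \eqref{riley} and \eqref{long} gives
\[
(1+Lm^3)^3+(m-1)(1+Lm)(1-Lm^2)(1+Lm^5)=0.
\]
After division by $m$, this is the vanishing of the $A$-polynomial of $5_2$:
\[
1+L(-1+2m+2m^2-m^4+m^5)+L^2(m^2-m^3+2m^5+2m^6-m^7)+L^3m^7=0 .
\]
The coefficients of $m^0$ and $m^7$ are $1-L$ and $L^3-L^2$. Substituting $m=L^{-12\sigma}$ therefore gives a Laurent polynomial in $L$ whose extreme coefficients are $\pm1$. So $L$ and $m$ are units, and $x$ and $y$ are algebraic integers.

We now take cohomology with coefficients in $\operatorname{ad}\rho\otimes\C$. Since $\rho(a)$ has distinct eigenvalues, first order deformations can also be put in the form \eqref{normal}. So $H^1(E_2)$ is the tangent line of the curve \eqref{riley}. It is spanned by the vector
\[
d\log m=P_0:=y^4-2y^3+y^2+2y-1,\qquad dy=(m-m^{-1})u^2\neq0 .
\]
By \eqref{riley} we have $(y-m)(y-m^{-1})=y/(y-1)\ne0$. By \eqref{long} we have $L=(m-y)/\big(m^2(my-1)\big)$. Hence
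\[
d\log L=-\Big(2+\frac{(y^2-1)(y-1)}{y}\Big)d\log m+(m-m^{-1})\frac{y-1}{y}\,dy .
\]
Since $(m-m^{-1})^2u^2=(yu-1)^2-4u^2$, the value of $d\log L$ on our vector is $-P_1$, where
\[
P_1=5y^4-9y^3+4y^2+2y .
\]
So the value of $d\log(mL^{12\sigma})$ is $P=P_0-12\sigma P_1$.

Modulo $3$ we have $P\equiv P_0$, which has no root in $\F_3$. Its constant term is $-1$, so a factorization into irreducible quadratics would include $y^2+1$, and this does not divide it. Hence $P$ is irreducible over $\Q$. Its constant term is $-1$ and its leading coefficient is $-59$ or $61$, so none of its roots is an algebraic integer. Thus $P(y)\ne0$.

Let $T^2$ be the splicing torus. By Lemma \ref{irred} there is an exact sequence
\[
0\to H^0(T^2)=\C\to H^1(Y)\to H^1(E_1)\oplus H^1(E_2)\to H^1(T^2).
\]
Let $(\xi_1,\xi_2)$ lie in the kernel of the last map. Along $\xi_1$ the central element of $G_1$ stays equal to $\pm1$. So $d\log(mL^{12\sigma})$ vanishes on $\xi_2$, and $P(y)\ne0$ gives $\xi_2=0$. Then $\xi_1$ does not vary the eigenvalues of $\rho(\mu_1)$. For the trefoil the analogue of \eqref{riley} is $y-x=1$, so these eigenvalues determine the deformation, and $\xi_1=0$. Therefore $\dim H^1(Y)=1$.

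Finally, keep $\rho|_{G_1}$ fixed and conjugate $\rho|_{G_2}$ by the maximal torus of $SU(2)$ containing $\rho(\pi_1T^2)$. By Lemma \ref{irred} this gives an embedded circle $U(1)/\{\pm1\}$ in $R(Y)$, tangent to the image of $H^0(T^2)$. Near each of its points, the Kuranishi model places $R(Y)$ inside a one-dimensional manifold. So the circle is a whole component.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose regular $0<r_1<c<r_2$ such that $c$ is the only critical value between them. With coefficients in $\Lambda$ we have $[\theta^{[s,r_1]}]=0$ and $[\theta^{[s,r_2]}]\ne0$. For small $\epsilon$, the map $f$ acts on the exact sequence
\begin{equation}\label{ses}
0\to CF^{[s,r_1]}\to CF^{[s,r_2]}\to C(R_c)\to0 .
\end{equation}

Suppose that for some $N$ there is no $R_c$-chain of length $N$. By Proposition \ref{key}(1) we can choose $\epsilon$ so that $f^N=\partial H+H\partial$ on $C(R_c)$. Using the bases of critical points, lift $H$ to a map $\widetilde H$ on $CF^{[s,r_2]}$ which vanishes on $CF^{[s,r_1]}$. Then
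\[
g=f^N-\partial\widetilde H-\widetilde H\partial
\]
is a chain map which preserves $CF^{[s,r_1]}$ and induces zero on the quotient. So its image lies in $CF^{[s,r_1]}$. By \eqref{invariant},
\[
\pm|H_1(W;\Z)|^N\,[\theta^{[s,r_2]}]=[\theta^{[s,r_2]}\circ f^N]=[\theta^{[s,r_1]}\circ g]=0 .
\]
Since $|H_1(W;\Z)|$ is invertible in $\Lambda$, this is a contradiction. Hence there are $R_c$-chains of all lengths, and Lemma \ref{chains} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $c=r_{-\infty}(Y;\Z)$. If $c=\infty$, all the classes vanish. Otherwise Theorem \ref{main} gives $\widetilde Q_X\le c$. If also $l_Y<\infty$, then $\#R_c\le l_Y-1$. So an $R_c$-chain of length $l_Y-1$ contains a closed chain, and Lemma \ref{chains} gives $Q_X^{l_Y-1}\le c$. Finally, a regular $r\le c$ satisfies $r<c$, so $[\theta^r]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
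The Dehn twist $\tau$ preserves orientation, so $X$ is a homology $S^3\times S^1$ and $[Y]$ generates $H_3$. Part (1) is Lemma \ref{filling}, since a class which is non-zero over $\Q$ is non-zero over $\Z$. Part (3) follows from Proposition \ref{bott} and the compactness of $R(Y)$.

For (2), take the base point in $E_1$. Then $\tau_*$ is the identity on $G_1$ and conjugation by $\mu_2^{\pm1}$ on $G_2$, and
\[
\pi_1(X_j)=\langle\pi_1(Y),t\mid tgt^{-1}=\tau_*^j(g)\rangle .
\]
Suppose that $\rho:\pi_1(X_j)\to SL_2(\C)$ is non-trivial on $\pi_1(Y)$. By Lemma \ref{irred} it is irreducible on $G_1$ and $G_2$. The matrix $\rho(t)$ commutes with $\rho(G_1)$, so $\rho(t)=\pm1$. Then $\rho(\mu_2)^j$ commutes with $\rho(G_2)$, so $\rho(\mu_2)^j=\pm1$. This contradicts Proposition \ref{order}. Every representation of $\pi_1(X_j)$ therefore factors through $\Z$ and is reducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
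Use \eqref{ses} with rational coefficients. There is $z\in H_1(CF^{[s,r_2]})$ with $\theta^{[s,r_2]}(z)\ne0$. By \eqref{invariant}, $\theta^{[s,r_2]}(f^Nz)\ne0$ for all $N$. Since $[\theta^{[s,r_1]}]=0$, the class $f^Nz$ does not come from $H_1(CF^{[s,r_1]})$. So it has non-zero image in $HF_1(R_c)=HF_1(S)$, a space on which $f$ acts as $f_S$. Thus $S\ne\emptyset$, and for every small $\epsilon$ the map $f_S$ is not nilpotent on $HF_1(S)$.

Choose $\epsilon$ so that Proposition \ref{key} holds for all $N\le n$. In case (1), Proposition \ref{key}(1) gives an $S$-chain of length $n$. Two of its $n+1$ terms coincide, so there is a closed $S$-chain of length $j\le n$.

In case (2), $f_S$ is a non-nilpotent endomorphism of the $n$-dimensional space $HF_*(S)$. By Newton's identities, $\tr f_S^j\ne0$ for some $1\le j\le n$. All degrees are odd, so the Lefschetz number of $f_S^j$ is non-zero. Proposition \ref{key}(2) gives a closed $S$-chain of length $j$. In both cases Lemma \ref{chains} applies.
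\end{proof}

\begin{proof}[Proof of Example \ref{sharp}]
We have $r_{-\infty}(Y)=\Gamma_{-Y}(1)=1/120$ by \cite[Theorem 6]{Da20}. The two irreducible flat connections on $-\Sigma(2,3,5)$ are non-degenerate, and they have lifts with $(\ind,cs)=(1,\frac1{120})$ and $(5,\frac{49}{120})$ \cite{FS90,Da20}. Consider a component of $R(Y)$ which uses them on $k_1$ and $k_2$ summands. It is Morse--Bott. Indices and Chern--Simons invariants add under connected sum, so it has a lift with Morse--Bott index $k_1+5k_2$ and $cs=(k_1+49k_2)/120$.

If the component lies in $R_c$, its lift with $cs=c$ has Morse--Bott index
\[
k_1+5k_2-\frac{8(k_1+49k_2-1)}{120}=\frac{14k_1+26k_2+1}{15}.
\]
This exceeds $1$ unless $(k_1,k_2)=(1,0)$, and nearby perturbed critical points have at least this index. So $S$ consists of $n$ non-degenerate points of index $1$.

For $0<j<n$, every orbit of the $j$th power of the rotation on the set of summands has even size. A flat connection on $X_j$ therefore has $k_1$ and $k_2$ even, and its Chern--Simons invariant is not $1/120$ modulo $\Z$.
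\end{proof}

\begin{proof}[Proof of Theorem \ref{modp}]
The conclusion does not involve the orientation of $Y$, so we may assume that $r_s(Y)<\infty$. Theorem \ref{main} with $\Lambda=\Q$ and Proposition \ref{frob} give the homomorphism. Its image is finite because $\pi_1(X_j)$ is finitely generated. The image contains a non-trivial quotient of the perfect group $\pi_1(Y)$, so it is not solvable. The kernel has finite index in $\pi_1(X)$. The quotient of $\pi_1(X)$ by the normal core of this kernel is finite and not solvable.
\end{proof}

\begin{thebibliography}{MNT26}

\bibitem[An19]{An19} N. Anvari, \emph{A splitting formula in instanton Floer homology}, arXiv:1901.02570.

\bibitem[BS05]{BS05} A. Borisov and M. Sapir, \emph{Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms}, Invent. Math. 160 (2005).

\bibitem[Da20]{Da20} A. Daemi, \emph{Chern--Simons functional and the homology cobordism group}, Duke Math. J. 169 (2020). Numbering as in arXiv:1810.08176.

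\bibitem[Do02]{Do02} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.

\bibitem[DK90]{DK90} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[Fa03]{Fa03} N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003).

\bibitem[FS90]{FS90} R. Fintushel and R. Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. 61 (1990).

\bibitem[FS92]{FS92} R. Fintushel and R. Stern, \emph{Integer graded instanton homology groups for homology three-spheres}, Topology 31 (1992).

\bibitem[Fr02]{Fr02} K. Fr\o yshov, \emph{Equivariant aspects of Yang--Mills Floer theory}, Topology 41 (2002).

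\bibitem[Go97]{Go97} W. Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. 146 (1997).

\bibitem[GS19]{GS19} M. Golla and C. Scaduto, \emph{On definite lattices bounded by integer surgeries along knots with slice genus at most 2}, arXiv:1807.11931.

\bibitem[HS04]{HS04} J. Hoste and P. Shanahan, \emph{A formula for the A-polynomial of twist knots}, J. Knot Theory Ramifications 13 (2004).

\bibitem[KK91]{KK91} P. Kirk and E. Klassen, \emph{Representation spaces of Seifert fibered homology spheres}, Topology 30 (1991).

\bibitem[MNT26]{MNT26} B. Mares, Y. Nozaki and M. Taniguchi, \emph{The homology cobordism group is not generated by graph homology $3$-spheres}, arXiv:2609.15415.

\bibitem[NST24]{NST24} Y. Nozaki, K. Sato and M. Taniguchi, \emph{Filtered instanton Floer homology and the homology cobordism group}, J. Eur. Math. Soc. 26 (2024). Numbering as in arXiv:1905.04001.

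\bibitem[OPS20]{OPS20} A. Ovchinnikov, G. Pogudin and T. Scanlon, \emph{Effective difference elimination and Nullstellensatz}, J. Eur. Math. Soc. 22 (2020).

\bibitem[Ri84]{Ri84} R. Riley, \emph{Nonabelian representations of 2-bridge knot groups}, Quart. J. Math. Oxford 35 (1984).

\bibitem[Sa02]{Sa02} N. Saveliev, \emph{Invariants for homology 3-spheres}, Springer, 2002.

\bibitem[Ta18]{Ta18} M. Taniguchi, \emph{Instantons for 4-manifolds with periodic ends and an obstruction to embeddings of 3-manifolds}, Topology Appl. 243 (2018). Numbering as in arXiv:1707.08555.

\bibitem[Ta22]{Ta22} M. Taniguchi, \emph{Seifert hypersurfaces of 2-knots and Chern--Simons functional}, Quantum Topol. 13 (2022). Statements and numbering as in arXiv:1910.02234.

\bibitem[T87]{T87} C. H. Taubes, \emph{Gauge theory on asymptotically periodic 4-manifolds}, J. Differential Geom. 25 (1987).

\bibitem[Va18]{Va18} Y. Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. 27 (2018).

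\end{thebibliography}

\end{document}
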